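# Complexity Geometry and Wormhole Length in Double-Scaled SYK

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a Nielsen complexity in the double-scaled SYK model and find that it is the length $\ell$ of the dual wormhole. The cost is the operator norm, minimized over all control Hamiltonians with asymptotically the same locality as the model. For every chord state without matter we prove upper and lower bounds that agree at leading order in the length, uniformly in the coupling $\lambda$. Classically they give $\mathcal C=\ell/\lambda$ for the thermofield double at any temperature and time, for the coupled wormhole, and for one-sided black holes. For a thermal precursor we obtain the full nonlinear switchback curve. When the length fluctuates, the complexity measures a quantile of its distribution rather than the mean.

## 1 Introduction

The conjecture that complexity equals volume [1] concerns the cheapest way to prepare a state. For SYK, where the volume is a geodesic length $\ell$, the evidence is of three kinds.

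1. Lin and Susskind [2] found that $\ell$ has the same effective action as the distance from the origin in a toy complexity geometry, the hyperbolic disk of [3]. That geometry is postulated and its parameters are fitted. A derivation from a microscopic definition of complexity was left open.

2. In double-scaled SYK [4], $\ell$ is the chord number, which is also operator size and Krylov complexity [5,6]. This persists at finite temperature [7] and with shockwaves [8]. However, Krylov complexity is built from the Hamiltonian itself. It involves no minimization over circuits and is not a distance [9].

3. For Nielsen complexity [10], which is a true minimum, the results are partial. SYK time evolution has been tested for local minimality [11]. Krylov complexity bounds a Nielsen complexity from above when the gates and penalties are adapted to the Krylov basis [12]. Lower bounds from size-like quantities [13] or interior extremal surfaces [14] come without matching circuits.

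In this paper we obtain matching bounds for a complexity geometry whose definition does not involve the SYK couplings. A speed limit on size shows that no control path costs less than the length, and an explicit protocol attains it. Theorem 1 treats all states without matter. Theorem 2 treats the switchback effect. To our knowledge, this is the first equality between a wormhole length and a complexity minimized globally over all few-body Hamiltonians.

The model has $N$ fermions per side and $p$-body interactions, with $p$ even. We always take $N\to\infty$ first, with
$$\lambda=2p^2/N,\qquad q=e^{-\lambda},\qquad \epsilon=1-q$$
fixed. "With high probability" refers to the couplings in this limit. The classical limit is $\lambda\to0$, and we set $\mathcal J=1$.

## 2 A microscopic complexity geometry

### 2.1 The cost function

Pair the Majoranas, normalized by $\psi^2=1$, into modes $d_i=(\psi_i^L+i\psi_i^R)/2$. Their vacuum $|0\rangle$ is the infinite-temperature thermofield double (TFD), and $S=\sum_i d_i^\dagger d_i$ is the size.

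For a set $I$ of $p$ sites, let $\Psi_I^{L,R}$ be the Hermitian Majorana products, with signs chosen so that $\Psi_I^L\Psi_I^R=\prod_{i\in I}(1-2d_i^\dagger d_i)$. Define
$$H_{L,R}=\sum_I J_I\Psi_I^{L,R},$$
where the $J_I$ are independent Gaussians of variance $1/M$ and $M=\binom Np$. The physical Hamiltonians are $H_{L,R}/\sqrt\lambda$.

A control path is any Hermitian $K(s)$ that is an even polynomial in the $2N$ Majoranas of degree at most
$$k=p+4\lceil p^{3/4}\rceil .$$
Any larger $k$ with $k/p\to1$ gives the same results. The path may couple the two sides and may be tailored to the $J_I$. If $U$ is the unitary it generates, the complexity at tolerance $\eta\in(0,1)$ is
$$\mathcal C_\eta(\psi)=\inf\Big\{\int\|K(s)\|\,ds\ :\ |\langle\psi|U|0\rangle|^2\ge1-\eta\Big\}. \tag{1}$$
This is Nielsen's construction with a right-invariant Finsler cost.

### 2.2 A speed limit

**Lemma 1.** If $U$ is generated at cost $C$, then for every $\kappa>0$ and every $\psi$,
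$$\|e^{\kappa S/k}U\psi\|\le e^{C\sinh\kappa}\,\|e^{\kappa S/k}\psi\| .$$

*Proof.* Each Majorana changes $S$ by $\pm1$. Hence $e^{i\theta S}Ke^{-i\theta S}$ is a trigonometric polynomial of degree at most $k$ and constant norm. Bernstein's inequality, applied to its matrix elements, gives $\|\mathrm{ad}_S^jK\|\le k^j\|K\|$. In the expansion
$$e^{\kappa S/k}Ke^{-\kappa S/k}=\sum_j\frac{(\kappa/k)^j}{j!}\,\mathrm{ad}_S^jK,$$
the even terms are Hermitian, and the odd terms have total norm at most $\|K\|\sinh\kappa$. This bounds the logarithmic derivative of $\|e^{\kappa S/k}\psi(s)\|$. ∎

### 2.3 Gates that saturate the limit

Let $W$ be a Hermitian product of $m=2\lfloor\Delta p/2\rfloor$ left Majoranas, and put $\delta=\lambda\Delta$. The chord space $\mathcal H_\Delta$ is generated from $|\Delta\rangle=W|0\rangle$ by commuting operators $x^\dagger,y^\dagger$, which add a chord on the left and on the right. They obey the chord algebra of [15]:
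$$[x,x^\dagger]=\epsilon(1-x^\dagger x),\qquad [y,y^\dagger]=\epsilon(1-y^\dagger y),\qquad [x,y^\dagger]=\epsilon Q, \tag{2}$$
with $x|\Delta\rangle=y|\Delta\rangle=0$. If $n$ counts the added chords, the dictionary is
$$\sqrt\epsilon H_L=x+x^\dagger,\qquad \sqrt\epsilon H_R=y+y^\dagger,\qquad S/p=\Delta+n=\ell/\lambda,\qquad Q=e^{-\ell}.$$
Without matter, $\Delta=0$, $x=y$, and $x^\dagger|n\rangle=\sqrt{1-q^{n+1}}\,|n+1\rangle$.

Appendix A identifies finite combinations of chords with explicit microscopic vectors. By a *chord state* we mean a sequence of normalized microscopic states that such vectors approximate arbitrarily well, with high probability.

Fix a smooth function $0\le f\le1$, supported in $[-1,1]$ and equal to 1 near 0. For $\sigma\ge0$ define
$$F_\sigma=f\big(p^{1/6}(S/p-\sigma)\big),\qquad T_\sigma(\alpha_L,\alpha_R)=\sqrt\epsilon\,F_{\sigma+1}(\alpha_LH_L+\alpha_RH_R)F_\sigma .$$
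Let $\mathbb L_c=\{\xi\in\mathbb C:|\xi+ic|\le1,\ |\xi-ic|\le1\}$, a lens. Its support function $h_c(\alpha)=\max_{\xi\in\mathbb L_c}\mathrm{Re}(\bar\alpha\xi)$ satisfies
$$h_c(1)=\sqrt{1-c^2},\qquad h_c(\alpha)\le|\alpha|-c\,|\mathrm{Im}\,\alpha| . \tag{3}$$

**Lemma 2.** Fix $\lambda$ and $\sigma$. With high probability, uniformly for bounded coefficients:

- (a) $T_\sigma$ is within $o(1)$ in norm of an even polynomial of degree at most $k$.
- (b) $\|T_\sigma(\alpha,\bar\alpha)\|\le2h_c(\alpha)+o(1)$, where $c=q^{(\sigma+1)/2}$.
- (c) On $\mathcal H_\Delta$, $T_{\Delta+n}$ acts as $(\alpha_Lx^\dagger+\alpha_Ry^\dagger)P_n$, and $T^\dagger_{\Delta+n}$ as its adjoint. Here $P_n$ projects on $n$ chords.

The proof is in Appendix A. The norm in (b) is taken on the whole microscopic Hilbert space. Combining the cases $\alpha=1$ and $\alpha=i$ gives
$$\|T_\sigma(\alpha_L,\alpha_R)\|\le2|\alpha_L|+2|\alpha_R|+o(1). \tag{4}$$

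In a finite sum $T=\sum_nT_{\Delta+n}$, with coefficients depending on $n$, the terms have orthogonal domains and orthogonal ranges. The gate $T+T^\dagger$ therefore has norm at most $2\max_n\|T_{\Delta+n}\|$. By (a), (c) and Duhamel's formula, a chord-space protocol made of these gates is an allowed control path, up to $o(1)$ errors in its cost and output.

### 2.4 The classical limit

Call a family of chord states *localized* at $(x_0,y_0,Q_0)$ if, for each $\mathcal O\in\{x,y,Q\}$, both $|\langle\mathcal O\rangle-\mathcal O_0|$ and $\|(\mathcal O-\mathcal O_0)\psi\|^2$ are $O(\lambda)$.

**Lemma 3.** Fix $\delta\ge0$. Evolve a localized state for a fixed time by
$$\partial_s\psi=\epsilon^{-1}(T-T^\dagger)\psi,\qquad T=g(Q,s)(\alpha_Lx^\dagger+\alpha_Ry^\dagger),$$
where $\alpha_{L,R}(s)$ are bounded and piecewise continuous, and $g$ is real, smooth, and equal to 1 near the classical trajectory. The state remains localized at the solution of
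$$\dot x=\alpha_L(1-|x|^2)+\alpha_RQ,\qquad \dot y=\alpha_LQ+\alpha_R(1-|y|^2),\qquad \dot\ell=2\,\mathrm{Re}(\alpha_L\bar x+\alpha_R\bar y). \tag{5}$$
Adding $-i\mu n$ to the generator adds $-i\mu x$ and $-i\mu y$ to the first two equations.

The proof is in Appendix B. Direct differentiation shows that (5) conserves the classical Casimir of [15],
$$\Omega=\frac{(1-|x|^2)(1-|y|^2)}{Q}+Q+2\,\mathrm{Re}(\bar xy). \tag{6}$$

## 3 Complexity and bulk distance

### 3.1 The two-sided case

For a chord state $\psi=\sum_n\psi_n|n\rangle$ without matter, let $n_\eta$ be the smallest integer $r\ge0$ with $\sum_{n>r}|\psi_n|^2\le\eta$.

**Theorem 1.** Let $0<\gamma<\min(\eta,1-\eta)$. There is a constant $A$, depending only on $\gamma$, such that for every $\lambda>0$ and every such $\psi$, with high probability,
$$n_{\eta+\gamma}-A\,n_{\eta+\gamma}^{1/3}\ \le\ \mathcal C_\eta(\psi)\ \le\ n_{\eta-\gamma}+A\,n_{\eta-\gamma}^{2/3}. \tag{7}$$

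*Lower bound.* Put $n=n_{\eta+\gamma}$, which we may assume is positive. Split the overlap at $S=(n-\tfrac12)p$. For a path of cost $C$, Lemma 1 gives
$$|\langle\psi|U|0\rangle|\le\sqrt{1-\eta-\gamma}+o(1)+\exp\!\big[C\sinh\kappa-\kappa(n-\tfrac12)p/k\big].$$
The left side can reach $\sqrt{1-\eta}$ only if the exponential is at least $\gamma/3$. Take $\kappa=n^{-1/3}$ and use $\kappa/\sinh\kappa\ge1-\kappa^2/6$.

*Upper bound.* Put $n=n_{\eta-\gamma}$. The normalized truncation of $\psi$ to the sites $0,\dots,n$ has overlap at least $\sqrt{1-\eta}+\gamma/2$ with $\psi$. Since paths are reversible, it suffices to bring this truncation to $|0\rangle$ with error at most $\gamma/4$.

By Lemma 2, $T_j(\frac12,\frac12)/\sqrt{1-q^{j+1}}$ has norm at most $1+o(1)$ and acts as $|j+1\rangle\langle j|$. We can therefore apply any finite hopping Hamiltonian
$$\sum_jw_j|j+1\rangle\langle j|+\text{h.c.}$$
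at cost $2\max_j|w_j|+o(1)$ per unit time. Two operations are needed.

- *Collection.* A known wavefunction on $B$ consecutive sites can be gathered onto an end site by $B-1$ two-site rotations, at cost $O(B)$. Disjoint intervals can be treated simultaneously at the same cost.
- *Transport.* The equation $\dot\psi_j=(\psi_{j+1}-\psi_{j-1})/2$ costs 1 per unit time. For a smooth compactly supported profile $\phi$, the packet $D^{-1/2}\phi((j+s)/D)$ solves it up to a residual of norm $O(D^{-3})$. So a packet of width $D$ moves $B$ sites at cost $B$, with error $O(B/D^3)$.

Divide the chain into blocks of length $B=\lceil n^{2/3}\rceil$ and collect each onto its lowest site. Spread the highest occupied site into a packet of width $D$ by reversing a collection. Transport the packet until it is adjacent to the next occupied site, using only the bonds above that site. Collect the two together, and repeat down the chain.

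The total cost is $n+O(B+Dn/B)$ and the total error is $O(n/D^3)$. Choosing $D$ to be a sufficiently large multiple of $n^{1/3}$ proves (7). If $n$ is too small for the packet to fit in a block, collect the whole chain at once and enlarge $A$. ∎

Now consider the state $e^{-(\beta/2+it)H_L/\sqrt\lambda}|0\rangle$. Let $\omega\in(0,1]$ be the solution of $\omega=\cos(\beta\omega/2)$ with $\beta\omega<\pi$, so that $2\omega$ is the Lyapunov exponent. Appendix B shows that the state is localized at $e^{\ell/2}=\omega^{-1}\cosh\omega t$. Theorem 1 then gives, for every $\eta$,
$$\lambda\,\mathcal C_\eta\ \longrightarrow\ 2\log\frac{\cosh\omega t}{\omega}\qquad(\lambda\to0). \tag{8}$$

Thus $\rho=\lambda\mathcal C/2$ obeys $\ddot\rho=e^{-2\rho}$. This is the equation of motion of the toy geometry in [2], now with no fitted parameter. At low temperature $\omega\simeq\pi/\beta$, and (8) is the Jackiw–Teitelboim length, including a complexity of formation $2\log(\beta/\pi)$.

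Theorem 1 also applies when the Schwarzian mode is quantum. There $n\sim\lambda^{-1}\log(1/\lambda)$, so $\lambda n^{2/3}\to0$ while $\ell$ has fluctuations of order one. In this regime $\lambda\mathcal C_\eta$ follows the $(1-\eta)$-quantile of the length, whereas Krylov complexity follows its mean.

### 3.2 The coupled Hamiltonian

The Maldacena–Qi Hamiltonian [16] is $(H_L+H_R)/\sqrt\lambda+\mu S/p$. It preserves $\mathcal H_0$, so Theorem 1 applies to a TFD evolved with it for any fixed time.

Write $x=-\sqrt{1-e^{-\ell}}\,e^{iP}$. By Lemma 3, the classical limit of $\lambda\mathcal C_\eta$ is the coordinate $\ell$ evolving under the Hamiltonian
$$-4\sqrt{1-e^{-\ell}}\cos P+\mu\ell\ \simeq\ -4+2P^2+2e^{-\ell}+\mu\ell ,$$
where the second form holds at low energy. For $\mu>0$ the potential is confining, so the complexity oscillates with the wormhole, as anticipated in [2].

### 3.3 One-sided black holes

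Take a single SYK system. Replace $|0\rangle$ by a Kourkoulou–Maldacena state [17], a joint eigenstate of the $N/2$ spins $i\psi_{2j-1}\psi_{2j}$, and let $S$ count flipped spins.

Lemma 1 is unchanged. Appendix A.5 shows that the chord chain and its hopping gates are unchanged as well. Hence (7) and (8) hold for this system. At low temperature, (8) is the distance to the end-of-the-world brane used in [2], up to its additive constant.

### 3.4 The switchback effect

Consider the thermal precursor
$$|\mathrm{pre}\rangle=e^{-itH_L/\sqrt\lambda}\,W\,e^{itH_L/\sqrt\lambda}\,|\mathrm{TFD}_\beta\rangle .$$

**Theorem 2.** Fix $\beta\ge0$, $\eta\in(0,1)$ and $\tau>0$, and choose $t$ so that $\tau=\delta e^{2\omega t}/4\omega^2$. Taking $N\to\infty$, then $\lambda\to0$, then $\delta\to0$,
$$\lambda\,\mathcal C_\eta(\mathrm{pre})\ \longrightarrow\ 2\log\frac1\omega+2\log(1+\tau). \tag{9}$$
The intermediate limits may be read as upper or lower limits, and the limit in $N$ is in probability.

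For small $\tau$, (9) gives the exponential growth computed in [2,18]. For large $\tau$ the second term is $4\omega(t-t_*)$, with $t_*=(2\omega)^{-1}\log(4\omega^2/\delta)$. This is twice the TFD growth rate, delayed by the scrambling time.

*Proof.* Appendix B shows that the precursor is localized at a point with $\Omega=2\cosh\delta$. As $\delta\to0$ this point tends to
$$x=\bar y=-\sqrt{1-\omega^2}-\frac{i\omega\tau}{1+\tau},\qquad e^{-\ell/2}=\frac{\omega}{1+\tau}. \tag{10}$$
The lower-bound argument of Theorem 1 gives $\lambda\mathcal C_\eta\ge\ell-o(1)$.

For the upper bound we undo the state in three stages. In Lemma 3 we take $0\le g\le1$ supported in a narrow window around the classical value of $Q$, and shrink the window after $\lambda\to0$. Write
$$c=\sqrt Q,\qquad \Lambda=1-|x|^2-c^2 .$$

*Stage 1: make $y=\bar x$.* At the point (10), $\Lambda=2c|\mathrm{Im}\,x|>0$. The linear map $(\alpha_L,\alpha_R)\mapsto(\dot x,\dot y)$ in (5) has determinant $\Lambda(\Lambda+2c^2)$ there, so it is uniformly invertible nearby. We move $y$ to $\bar x$ along a straight segment, holding $x$ fixed. The segment shrinks to zero as $\delta\to0$. By (4), so do $\lambda$ times the cost and the change in $\ell$.

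*Stage 2: shrink the wormhole.* Take $\alpha_L=\bar\alpha_R=\alpha$, which preserves $y=\bar x$. Equations (5) and (6) become
$$\dot x=(\Lambda+2c^2)\,\mathrm{Re}\,\alpha+i\Lambda\,\mathrm{Im}\,\alpha,\qquad \dot\ell=4\,\mathrm{Re}(\alpha\bar x),$$
$$\Lambda=2c\sqrt{\sinh^2(\delta/2)+(\mathrm{Im}\,x)^2}. \tag{11}$$
In particular $\Lambda$ stays positive.

Follow the ray $x=re^{i\varphi}$ inward to $r=0$, using $r$ as the parameter. Note that $\sin\varphi$ is bounded away from zero by (10). The required control is
$$\alpha=\frac{\cos\varphi}{\Lambda+2c^2}+i\,\frac{\sin\varphi}{\Lambda}.$$
Along the way $c$ increases, and (11) shows that it ends at $e^{-\delta/2}$. By Lemma 2(b) and (3), $\lambda$ times the cost is asymptotically at most
$$4\int\big(|\alpha|-c|\mathrm{Im}\,\alpha|\big)\,dr. \tag{12}$$

The integrand is bounded uniformly in $\delta$. Indeed, $1-c\le\Lambda+r^2$ and $\Lambda\ge2cr|\sin\varphi|$, so
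$$|\alpha|-c|\mathrm{Im}\,\alpha|\le|\mathrm{Re}\,\alpha|+(1-c)|\mathrm{Im}\,\alpha|\le\frac1{2c^2}+1+\frac r{2c}.$$

At fixed $r>0$, as $\delta\to0$, we have $\Lambda\to2c|\mathrm{Im}\,x|$. This says that $x+ic\,\mathrm{sgn}(\mathrm{Im}\,x)$ becomes a unit vector. The formula for $\alpha$ shows that $\alpha$ becomes parallel to it. Therefore
$$|\alpha|-c|\mathrm{Im}\,\alpha|-\mathrm{Re}(\alpha\bar x)\to0 .$$
By dominated convergence, (12) equals $\int d\ell+o(1)=\ell+o(1)$.

*Stage 3: remove what is left.* The state is now localized at $(0,0,e^{-\delta})$. Appendix B.3 brings it arbitrarily close to $W|0\rangle$ at cost $O(\lambda^{-1/2})$. Finally, split $W$ into $\lceil m/p\rceil$ Hermitian monomials of even degree at most $p$. Each is implemented, up to a phase, at cost $\pi/2$. Multiplied by $\lambda$, the costs of this stage vanish in the stated limits. ∎

## 4 Discussion

1. The proof of Theorem 1 also gives distances between states. Two matter-free states localized at lengths $\ell_1$ and $\ell_2$ are at distance $|\ell_1-\ell_2|/\lambda+o(1/\lambda)$. Lemma 1 gives the lower bound, and one collection, transport and spreading give the upper bound. At leading order this part of the complexity geometry is a half-line.

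2. Running the SYK Hamiltonian costs about $2/\lambda$ per unit time, by the known spectral edge [19]. At infinite temperature, (8) shows that this is globally optimal up to $2\log2/\lambda$. At finite temperature it overspends at late times by a factor $1/\omega$.

3. The classical results do not depend on a sharp cutoff in locality. Suppose terms of degree $k'>k$ are allowed at price $(k'/k)\|K\|$. Bernstein's inequality still bounds the cost below by $\langle S\rangle/k$. Hence (8) and (9) survive if $\eta\to0$ at the end.

4. The choice of norm matters. Our lower bound also bounds the number of $k$-local gates, since each costs at most $\pi$, but our protocol is not a gate count. We have not determined the Riemannian complexity of [10]. Several shocks, and times that grow with $N$, also remain open.

## A Proof of Lemma 2

Representing Gaussian couplings by oscillators, and controlling the result with the Johnson scheme, is a method we take from [19]. Here it is applied to sectors of fixed size in the two-sided system.

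### A.1 Couplings as oscillators

Write $J_I=(b_I+b_I^\dagger)/\sqrt M$. Disorder averages become vacuum expectation values, and the norm of a $J$-dependent vector becomes its root mean square. Define
$$X=\sqrt{\epsilon/M}\sum_I\Psi_I^Lb_I,\qquad Y=\sqrt{\epsilon/M}\sum_I\Psi_I^Rb_I .$$
Then $\sqrt\epsilon H_L=X+X^\dagger$ and $\sqrt\epsilon H_R=Y+Y^\dagger$.

We restrict to boson number $\mathcal N=O(p^{3/2})$ and use the elementary bound
$$\Big\|\sum_IC_Ib_I^\dagger\Big\|^2\le(\mathcal N+1)\Big\|\sum_IC_I^\dagger C_I\Big\| . \tag{13}$$
Say that a sequence of vectors has *level* $\sigma$ if it is supported on $S/p=\sigma+o(1)$.

**Levels.** On a basis state with occupied set $\mathcal S$, the operator $\Psi_I$ changes the size by $p-2|I\cap\mathcal S|$. If $|\mathcal S|=O(p)$, a random $I$ has $|I\cap\mathcal S|\ge w$ with probability at most $O(1)^w/w!$. Take $w=\lceil\sqrt p\rceil$. By (13), the corresponding parts of $X^\dagger$ and $Y^\dagger$ have norm $o(1)$. Up to such errors, $X^\dagger,Y^\dagger$ raise the level by one and $X,Y$ lower it by one.

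**Mixed commutators.** Left and right monomials commute. Hence $[X,Y]=0$, and at level $\sigma$,
$$[X,Y^\dagger]=\frac\epsilon M\sum_I\prod_{i\in I}(1-2d_i^\dagger d_i)=\epsilon q^\sigma+o(1). \tag{14}$$
The last step uses that $|I\cap\mathcal S|$ is asymptotically Poisson with mean $\lambda\sigma/2$.

**Same-side products.** With $\mathcal E_{II'}=(-1)^{|I\cap I'|}/M$,
$$XX^\dagger=\epsilon+\epsilon\sum_{I,I'}\mathcal E_{II'}(\Psi_{I'}^Lb_{I'})^\dagger(\Psi_I^Lb_I).$$
The eigenspaces of the permutation-invariant matrix $\mathcal E$ are spanned by the functions $\prod_{a=1}^j(1_{u_a\in I}-1_{v_a\in I})$, for $j$ disjoint pairs $(u_a,v_a)$ and $0\le j\le p$. Evaluating on these gives the eigenvalues
$$e_j=(-2)^j\,\frac{\binom{N-2j}{p-j}}{\binom Np}\;q_{N-2j,\,p-j}.$$
Here $q_{N,p}$ is the mean of $(-1)^{|I\cap I'|}$ over $p$-subsets of $N$ sites.

Thus $e_0\to q$, $e_1<0$ for large $N$, and $|e_j|\le(2p/N)^j$. Separating the constant eigenvector gives
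$$XX^\dagger\le\epsilon+e_0X^\dagger X+O(\mathcal N/N). \tag{15}$$
The two sides agree up to $O(\mathcal N/p)$. The same statements hold for $Y$.

### A.2 Chord states and part (c)

Identify $x^{\dagger j}y^{\dagger l}|\Delta\rangle$ with $X^{\dagger j}Y^{\dagger l}W|0\rangle$. This vector has $j+l$ bosons. Up to an $o(1)$ error, its size is within $O(\sqrt p)$ of $(\Delta+j+l)p$. Equations (14) and (15) show that the algebra (2), the dictionary, and part (c) hold on these vectors in mean square.

Their inner products also converge in probability. Up to $o(1)$, they are combinations of the moments $\langle0|WH_L^jH_R^lW|0\rangle$. Every Wick contraction contributing to the variance of a moment shares some index sets between its two factors. It vanishes unless their symmetric difference is empty, which has probability at most $1/M$.

By (13), power series for $e^{zH_{L,R}}$ converge in mean square, uniformly in $N$. So TFDs and precursors are chord states. For the coupled Hamiltonian, apply Duhamel's formula to the chord solution truncated at large $n$.

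### A.3 The norm bound (b)

Let $Z_\alpha=\bar\alpha X+\alpha Y$. For unit vectors $\chi,\chi'$ define
$$\xi=\tfrac12\Big(\langle\chi'|X|\chi\rangle+\overline{\langle\chi'|Y|\chi\rangle}\Big),$$
so that $\mathrm{Re}\langle\chi'|Z_\alpha|\chi\rangle=2\,\mathrm{Re}(\bar\alpha\xi)$.

We claim that if $\chi$ has level $\sigma$, then $\xi$ is within $o(1)$ of $\mathbb L_c$, where $c=q^{\sigma/2}$. Equivalently, $\|Z_\alpha\chi\|\le2h_c(\alpha)+o(1)$ for all $\alpha$.

For $\sigma<1$ the claim holds because $X\chi$ and $Y\chi$ are $o(1)$. Assume it at level $\sigma$, and take $|\alpha|=1$. Equations (14) and (15) give
$$\|Z_\alpha^\dagger\chi\|^2\le\|Z_\alpha\chi\|^2-\epsilon\big(\|X\chi\|^2+\|Y\chi\|^2\big)+2\epsilon(1+c^2\,\mathrm{Re}\,\alpha^2)+o(1).$$
Choose $\chi'$ along $Z_\alpha\chi$. Since $\|X\chi\|^2+\|Y\chi\|^2\ge2|\xi|^2$, the right side is at most $4\Phi(\xi)+o(1)$, where
$$\Phi(\xi)=\big(\mathrm{Re}(\bar\alpha\xi)\big)^2+\tfrac\epsilon2\big(1-|\xi|^2+c^2\,\mathrm{Re}\,\alpha^2\big).$$

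The function $\Phi$ is a constant plus a quadratic form that is positive in the direction $\alpha$. Its maximum over $\mathbb L_c$ is therefore attained on the boundary. It is even in $\xi$ and in $\alpha$, so we may take
$$\xi=e^{i\varphi}-ic,\quad b=\sin\varphi\ge c,\qquad \alpha=e^{i\vartheta},\quad a=\sin\vartheta\ge0.$$
Then $\Phi=(\cos(\varphi-\vartheta)-ca)^2+\epsilon(cb-c^2a^2)$. Using $\sin^2(\varphi-\vartheta)=a^2+b^2-2ab\cos(\varphi-\vartheta)$, we find
$$(1-\sqrt q\,ca)^2-\Phi=\Big(1-\frac cb\Big)\sin^2(\varphi-\vartheta)+\frac cb\,(a-\sqrt q\,b)^2\ \ge\ 0 .$$

Hence $\|Z_\alpha^\dagger\chi\|\le2(1-\sqrt q\,c|\mathrm{Im}\,\alpha|)+o(1)$. By duality, the same bound holds for $Z_\alpha$ at level $\sigma+1$. As it holds for every $\alpha$, it says that $|\xi\pm i\sqrt q\,c|\le1+o(1)$ at that level. This completes the induction.

Now let $G=T_\sigma(\alpha,\bar\alpha)+\text{h.c.}$ It is supported on a fermionic subspace of dimension $e^{O(p\log N)}$. On states with at most $r=\lceil p^{3/2}\rceil$ bosons, its norm is at most $2h_{\sqrt q\,c}(\alpha)+o(1)$. Therefore
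$$\mathbb E\,\mathrm{Tr}\,G^{2r}\le e^{O(p\log N)}\big(2h_{\sqrt q\,c}(\alpha)+o(1)\big)^{2r}.$$
Since $r\gg p\log N$, Markov's inequality proves (b). Uniformity in $\alpha$ follows from real linearity and a finite net.

### A.4 Locality (a)

Set $S=N\sin^2(\theta/2)$. Even trigonometric polynomials in $\theta$ are polynomials in $S$ of the same degree.

The function $F_\sigma$ is supported on $|\theta|=O(p^{-1/2})$, and its $j$-th derivative in $\theta$ is $O(p^{2j/3})$. Jackson's theorem gives an approximation of degree $\lceil p^{3/4}\rceil$ with uniform error $O(p^{-j/12})$, for every fixed $j$.

The moment argument above, with $r=N$ and the bound (13), gives $\|H_{L,R}\|=O(\sqrt N)$ with high probability. Replacing both windows by polynomials therefore changes $T_\sigma$ by $o(1)$. Since $S$ is quadratic, the resulting degree is at most $k$. ∎

### A.5 The one-sided system

Here only $X$ is present. The change in $S$ falls short of $p$ when $I$ meets an already flipped spin or contains both Majoranas of one spin. Both counts have tails $O(1)^w/w!$, so the statement about levels still holds.

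In the variance argument of A.2, the shared index sets must together flip no spin. Given the other sets, the last one can then flip spins only within a prescribed set of size $O(p)$. This has vanishing probability by the same tail estimates.

Finally, (15) gives $\|X^\dagger\chi\|^2\le\epsilon+q\|X\chi\|^2+o(1)$. By induction this is at most $1-q^{n+1}+o(1)$ at level $n$. The moment argument and A.4 then supply the hopping gates of Theorem 1.

## B Semiclassical dynamics

### B.1 Proof of Lemma 3

We follow the method of Hepp [20]. By (2) and induction on $n$, the operators $x,y,x^\dagger,y^\dagger,Q$ have norm at most 1. They commute with each other, and with smooth functions of $Q$, up to $O(\lambda)$.

Let $\mathcal O$ be one of them. Its commutator with the generator is $V_{\mathcal O}+O(\lambda)$, where $V_{\mathcal O}$ is a polynomial in these operators and in smooth functions of $Q$. Near the classical trajectory, $V_{\mathcal O}$ is the vector field (5).

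Let $v=\sum_{\mathcal O}\|(\mathcal O-\mathcal O_0)\psi\|^2$ and $u=\sum_{\mathcal O}|\langle\mathcal O\rangle-\mathcal O_0|$. Both are initially $O(\lambda)$, including the terms for the adjoints, by (2).

Expand $V_{\mathcal O}$ to first order about the classical point. Each remainder term contains two factors of the form $\mathcal O-\mathcal O_0$, which can be moved to its two ends with error $O(\lambda)$. Since the generator is anti-Hermitian,
$$\dot v\le A(v+\lambda),\qquad \dot u\le A(u+v+\lambda),$$
with $A$ independent of $\lambda$. Grönwall's inequality finishes the proof. The term $-i\mu n$ is handled in the same way, using $[x,n]=x$ and $[y,n]=y$. ∎

### B.2 The TFD and the precursor

We use the known one-loop thermal energy and two-point function [21]. In the TFD at $t=0$, with $x_0=-\sqrt{1-\omega^2}$, they give
$$\langle x+x^\dagger\rangle=2x_0+O(\lambda),\qquad \langle Q\rangle=\omega^2+O(\lambda),\qquad \langle Q^2\rangle=\omega^4+O(\lambda).$$
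The wavefunction is real and $x^\dagger x=1-Q$, so $\|(x-x_0)\psi\|^2=O(\lambda)$. The TFD is thus localized at $(x_0,x_0,\omega^2)$.

Next, $W|\mathrm{TFD}\rangle\propto e^{-\beta H_R/2\sqrt\lambda}|\Delta\rangle$ lies in the span of the vectors $y^{\dagger n}|\Delta\rangle$. On that span, $y$ is the oscillator of $\mathcal H_0$, and (2) gives $x=e^{-\delta}y$ and $Q=e^{-\delta}q^n$. This state is therefore localized at $(e^{-\delta}x_0,\,x_0,\,e^{-\delta}\omega^2)$, where $\Omega=2\cosh\delta$.

Evolve it for a time $t_L$ with $H_L/\sqrt\lambda$ and for a time $t_R$ with $-H_R/\sqrt\lambda$. The precursor is the case $t_L=t_R=t$. These commuting flows are (5) with $(\alpha_L,\alpha_R)=(-i,0)$ and $(0,i)$. Both conserve $\mathrm{Re}\,x$ and $\mathrm{Re}\,y$. For $E=e^{\ell/2}$ they give
$$\partial_LE=-E\,\mathrm{Im}\,x,\qquad \partial_RE=E\,\mathrm{Im}\,y,\qquad \partial_L^2E=\omega_L^2E,\qquad \partial_R^2E=\omega^2E,$$
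where $\omega_L^2=1-e^{-2\delta}x_0^2$.

At the origin the first derivatives vanish and $\partial_L\partial_RE=-1/E$. Hence
$$\omega E=e^{\delta/2}\cosh\omega_Lt_L\,\cosh\omega t_R-e^{-\delta/2}\frac{\omega}{\omega_L}\sinh\omega_Lt_L\,\sinh\omega t_R . \tag{16}$$
Related length formulas appear in [8]. Setting $\delta=0$ and $t_R=0$ gives the length used in (8).

For the precursor, $\omega_L=\omega+\delta(1-\omega^2)/\omega+O(\delta^2)$ and $\delta t\to0$. Equation (16) gives $\omega E\to1+\tau$, while both of its first derivatives tend to $\omega\tau$. This proves (10).

### B.3 The last few chords

Localization at $(0,0,e^{-\delta})$ implies $\langle1-q^n\rangle=O(\lambda)$. By Markov's inequality, the state is supported on $n\le n_0$ up to any prescribed error, with $n_0$ independent of $\lambda$.

On this subspace, as $\lambda\to0$, the operators $x/\sqrt\epsilon$ and $y/\sqrt\epsilon$ converge to two canonical oscillators $a_L,a_R$ with $[a_L,a_R^\dagger]=e^{-\delta}<1$. Lemma 2 provides the gates $wE_j+\bar wE_j^\dagger$, where $w\in\mathbb C$, $j<n_0$, and $E_j$ is either $a_L^\dagger P_j$ or $a_R^\dagger P_j$. By (4), each has microscopic norm $O(|w|\lambda^{-1/2})$.

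Nested commutators of the $E_j$ give all products $E_{j-1}\cdots E_0$. These span the operators $|\chi\rangle\langle\Delta|$ with $\chi\perp|\Delta\rangle$. So the Lie algebra generated by the gates contains every rotation $|\chi\rangle\langle\Delta|-|\Delta\rangle\langle\chi|$. Any unit vector can therefore be brought arbitrarily close to $|\Delta\rangle$, up to a phase, by a finite sequence of gates.

By compactness of the unit sphere, finitely many fixed sequences suffice for a given accuracy. They continue to work for all sufficiently small $\lambda$, and each costs $O(\lambda^{-1/2})$.
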